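\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Oo}{\Omega^\circ}
\newcommand{\bs}{\backslash}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Loj}{\L{}ojasiewicz Inequality}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[On the double coset space of a compact Gelfand pair]
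{On the double coset space \\ of a compact Gelfand pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let $(K,L)$ be a Gelfand pair, where $K$ is a compact connected Lie group. We prove that $L\bs K/L$ is homeomorphic to the quotient of a product of segments, discs and circles by a compact abelian group, which is read off from the extended weight monoid of the pair. We also extend the Weyl integration formula to such pairs and, for semisimple~$K$, decide when the double cosets have a closed set of representatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $K$ be a compact connected Lie group and $L\subseteq K$ a closed subgroup. The double coset space $L\bs K/L$ classifies the relative positions of two points of $K/L$, and it is the natural domain of the zonal spherical functions. It is a compact semialgebraic set, whose topology is usually hard to determine. The classical case in which the answer is known goes back to \'E.~Cartan.

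\begin{theorem}[{\cite[Ch.\,VII, \S8]{Hel}}]\label{t:Cartan}
Let $K$ be simply connected and $L$ the fixed point group of an involution of~$K$. Then a maximal abelian subspace of $\mathfrak{l}^\perp\subseteq\mathfrak{k}$ contains a convex polytope $\mathcal{A}$, the alcove, such that every double coset contains $\exp\eta$ for exactly one $\eta\in\mathcal{A}$.
\end{theorem}

\begin{corollary}
For such a pair, $L\bs K/L$ is homeomorphic to a closed ball.
\end{corollary}

Together with the Weyl integration formula, Theorem~\ref{t:Cartan} turns the spherical functions into orthogonal polynomials on a compact domain~\cite{Vre}.

\subsection{}

We study the wider class of \emph{Gelfand pairs}, for which $\dim V^L\le1$ in every irreducible complex $K$-module~$V$. Equivalently, the complexification of $K/L$ is a spherical variety~\cite{VK}. The spaces $K/L$ of this kind are the compact weakly symmetric spaces~\cite{AV}. Many of them are not symmetric; those with $K$ simple and $L$ connected are listed in~\cite{Kra}. The proof of Theorem~\ref{t:Cartan} does not apply to them, since it needs a flat submanifold of $K/L$ meeting all $L$-orbits orthogonally.

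\subsection{}

The problem considered here is to find what replaces the alcove for an arbitrary Gelfand pair. Its analytic side was raised by M.~van Pruijssen \cite[\S6]{vP}. He proposed to express the orthogonality relations as integrals over a compact domain whose dimension is the rank, and noted that the polar decomposition available for symmetric pairs and for pairs of rank one was missing in general. The domain is known in individual cases, such as that of the disc polynomials~\cite{Koo}. We know of no earlier general description of its topology or of its measure.

We determine $L\bs K/L$ up to homeomorphism for every Gelfand pair with $K$ compact and connected (Theorem~\ref{t:top}). It is a closed ball if $K$ is simply connected and $L$ is connected and semisimple. In general it is a quotient of the product of a ball and a torus by an explicit abelian group. It need not be a manifold with boundary, even if $K$ is simple and $K/L$ is simply connected (Example~\ref{e:model}).

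We then show that, for semisimple~$K$, some closed subset of $K$ meets each double coset exactly once if and only if the weight monoid is free (Theorem~\ref{t:dom}). We do not claim that this subset lies in a torus. Finally, we prove that the fundamental spherical functions carry the Haar measure to a weight of Jacobi type (Theorem~\ref{t:int}). No classification is used.

The main tool is the logarithmic gradient of the equation of the boundary of an orbit space. Such gradients are polynomial vector fields which do not raise degrees, as in the theory of diffusion orthogonal polynomials of Bakry, Orevkov and Zani~\cite{BOZ}. We show that the flow contracts the whole ambient vector space to a single interior point of the orbit space. The use of a contracting flow to recognize a ball is borrowed from Galashin, Karp and Lam~\cite{GKL}. Gradients of invariants and invariant vector fields were applied to orbit spaces in \cite{PS} and~\cite{Sch}.

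\subsection{}

Background on invariants and spherical functions is collected in~\S\ref{s:prelim}. The three theorems are stated and proved in~\S\ref{s:res}, and \S\ref{s:ex} illustrates them.

\section{Preliminaries}
\label{s:prelim}

\subsection{}

The following notation is in force throughout:
\begin{itemize}
  \item $K$ is a compact connected Lie group with a bi-invariant metric;
  \item $L\subseteq K$ is a closed subgroup, possibly disconnected, such that $(K,L)$ is a Gelfand pair;
  \item $G$ and $H$ are the complexifications of $K$ and~$L$;
  \item $B\subseteq G$ is a Borel subgroup;
  \item $V_\lambda$ is the irreducible $G$-module of highest weight $\lambda$, with a $K$-invariant Hermitian product $(\,\cdot\,|\,\cdot\,)$ linear in the second argument;
  \item $\DD\subset\CC$ is the closed unit disc and $\U_1$ is its boundary.
\end{itemize}
The group $K$ is a real algebraic variety. Its algebra of regular functions $\RR[K]$ consists of the real matrix coefficients, and $\RR[K]\otimes\CC=\CC[G]$. We let $K\times K$ act on $K$ and on $G$ by $(k_1,k_2)g=k_1gk_2^{-1}$.

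\subsection{}\label{ss:coreg}

We use the slice theorem~\cite{Bre}, the elements of invariant theory~\cite{PV}, and the dimension theory of semialgebraic sets~\cite{BCR}.

Let $K$ be semisimple. Call a closed subgroup $R\subseteq K\times K$ \emph{coregular} if $\RR[K]^R$ is a polynomial algebra. Free generators of this algebra define a map
$$\Phi:K\to E\simeq\RR^d,\qquad\RR[E]\simeq\RR[K]^R.$$
Put $\Omega=\Phi(K)$. Invariants of a compact group separate its orbits, so $\Phi$ induces a homeomorphism $K/R\simeq\Omega$, and $\Phi:K\to\Omega$ is open. The set $\Omega$ is compact, semialgebraic and Zariski dense in~$E$. Hence its interior $\Oo$ is nonempty.

We identify a function $f$ on $E$ with $f\circ\Phi$. The differential $df$ is always taken on~$E$, and the gradient $\nabla f$ on~$K$. By an \emph{invariant field} we mean an $R$-invariant regular vector field on~$G$. It induces a derivation of $\CC[G]^R$, i.e., a polynomial vector field on~$E_\CC$. Invariant fields are spanned over $\CC$ by the real ones, which are tangent to~$K$. The gradients of elements of $\RR[E]$ are examples.

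We shall also need the following result~\cite{Loj}.

\begin{Loj}
If $f$ is a real analytic function on a compact analytic Riemannian manifold, then there are $c>0$ and $0<\vartheta<1$ such that $|\nabla f|\ge c|f|^\vartheta$ wherever $|f|$ is small enough.
\end{Loj}

\subsection{}\label{ss:deg}

Let $G$ be semisimple, and fix a strictly dominant one-parameter subgroup $\gamma:\CC^\times\to G$. For $f\in\CC[G]$, let $\deg f$ be the degree in $t$ of $f(g_1\gamma(t)g_2)$, regarded as a Laurent polynomial over the domain $\CC[G\times G]$. Then
$$\deg(f_1f_2)=\deg f_1+\deg f_2.$$
The functions of degree at most $n$ form a $(G\times G)$-stable subspace. It is therefore spanned by the matrix coefficients of those $V_\lambda$ with $\langle\lambda,\gamma\rangle\le n$. In particular, it is finite-dimensional and stable under left-invariant vector fields.

\subsection{}\label{ss:sph}

In this subsection $K$ is simply connected. For a character $\chi:L\to\U_1$, let $V_\lambda^\chi\subseteq V_\lambda$ be the corresponding eigenspace. The \emph{extended weight monoid} and the \emph{weight monoid} of the pair are
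$$\Gh=\{(\lambda,\chi)\mid V_\lambda^\chi\ne0\},\qquad\Gamma=\{\lambda\mid V_\lambda^L\ne0\}\subseteq\Gh.$$
A unit vector $v\in V_\lambda^\chi$ defines a \emph{spherical function}
\begin{equation}\label{eq:sph}
\varphi_{\lambda,\chi}(k)=(v|kv),\qquad
\varphi_{\lambda,\chi}(l_1kl_2)=\chi(l_1l_2)\,\varphi_{\lambda,\chi}(k)\quad(l_1,l_2\in L).
\end{equation}
Let $L_0$ be the closure of the commutator subgroup of~$L$, and put
$$R_L=\{(l_1,l_2)\in L\times L\mid l_1^{-1}l_2\in L_0\}.$$
The next proposition is essentially known; see \cite{VK}, \cite{Avd} for its first part, and \cite{Vre}, \cite{vP} for the argument giving the other two.

\begin{proposition}\label{p:free}
\begin{enumerate}
  \item\label{i:monoid} One has $\dim V_\lambda^\chi\le1$, and $\Gh$ is a free commutative monoid with finitely many generators $(\lambda_i,\chi_i)$, $1\le i\le d$.
  \item\label{i:RL} The functions $\varphi_i=\varphi_{\lambda_i,\chi_i}$ freely generate $\CC[G]^{R_L}$.
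  \item\label{i:LL} If $\Gamma$ is free, then the spherical functions attached to its generators freely generate $\CC[G]^{L\times L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $(B\times H)$-semi-invariants in $\CC[G]$ are the functions $g\mapsto u(gv)$, where $u\in V_\lambda^*$ is a highest vector and $v\in V_\lambda^\chi$. As $B\times H$ has an open orbit in~$G$, such a function is determined by $(\lambda,\chi)$ up to a scalar. The ring $\CC[G]$ is factorial and its units are constants. Thus $\Gh$ is the monoid of effective $(B\times H)$-stable divisors on~$G$. It is freely generated by the preimages of the finitely many $B$-stable prime divisors of~$G/H$.

The subspace $V_\lambda^{L_0}$ is the sum of the lines $V_\lambda^\chi$. By the Peter--Weyl theorem, the spherical functions therefore form a basis of $\CC[G]^{R_L}$, and those with $\chi=1$ form a basis of $\CC[G]^{L\times L}$. For nonzero $v\in V_\lambda^\chi$ and $w\in V_\mu^\psi$, the product of the two semi-invariants is nonzero, so $v\otimes w$ has a nonzero projection to $V_{\lambda+\mu}$. Hence
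$$\varphi_{\lambda,\chi}\,\varphi_{\mu,\psi}=c\,\varphi_{\lambda+\mu,\chi\psi}+(\text{terms of smaller degree}),\qquad c>0.$$
So the monomials in the $\varphi_i$ are related to the basis of spherical functions by an invertible triangular matrix. This gives~\eqref{i:RL}, and \eqref{i:LL} follows in the same way.
\end{proof}

Complex conjugation of functions on $K$ induces an automorphism of~$\Gh$, so it permutes the $\varphi_i$. Number them so that $\varphi_1,\dots,\varphi_a$ are real and $\varphi_{a+1},\dots,\varphi_{a+b}$ represent the conjugate pairs, where $d=a+2b$. Then $R_L$ is coregular, with
\begin{equation}\label{eq:Phi}
\Phi=(\varphi_1,\dots,\varphi_{a+b}):K\to E=\RR^a\times\CC^b.
\end{equation}
By~\eqref{eq:sph}, $\Phi$ takes left multiplication by $l\in L$ to the diagonal map with entries $\chi_i(l)$. The first $a$ of these entries are~$\pm1$. Similarly, $L\times L$ is coregular if $\Gamma$ is free.

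\section{Main results}
\label{s:res}

\subsection{}

Replacing $K$ with a finite cover and $L$ with its preimage does not change $L\bs K/L$. We may thus assume that $K=K'\times C$, where $K'$ is simply connected and $C$ is a torus. Let $L'$ and $L_C$ be the projections of $L$ to the factors. Then $(K',L')$ is a Gelfand pair, and \ref{ss:sph} attaches to it the numbers $a,b$ and the characters~$\chi_i$. We regard the latter as characters of~$L$.

\begin{theorem}\label{t:top}
There is a homeomorphism
$$L\bs K/L\simeq\bigl([-1,1]^a\times\DD^b\times C\bigr)/L,$$
where $L$ multiplies the first $a+b$ coordinates by $\chi_1,\dots,\chi_{a+b}$ and acts on $C$ by translations through~$L_C$.
\end{theorem}

\begin{corollary}
The space $L\bs K/L$ is homotopy equivalent to the torus $C/L_C$. If $K$ is simply connected and $L$ is connected and semisimple, then $L\bs K/L$ is homeomorphic to a closed ball.
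\end{corollary}

Indeed, the segments and discs contract equivariantly, and a connected semisimple group has no nontrivial characters. Conversely, every quotient of the shape described in the theorem is realized by a Gelfand pair (Example~\ref{e:spheres}).

In the next four propositions $K$ is semisimple and $R$ is any coregular subgroup. We use the notation of~\ref{ss:coreg} and leave aside the trivial case $d=0$.

\begin{proposition}\label{p:int}
\begin{enumerate}
  \item\label{i:h} For each $k\in K$ there is $h\in\RR[E]$, non-negative on $\Omega$ and zero at $\Phi(k)$, such that the Hessian of $h\circ\Phi$ at $k$ has kernel $T_k(Rk)$.
  \item\label{i:sub} $\Phi$ is a submersion at $k$ if and only if $\Phi(k)\in\Oo$. In this case the stabilizers of all points near $k$ are conjugate to~$R_k$.
  \item\label{i:dense} $\Oo$ is dense in~$\Omega$, and its preimage has full measure in~$K$.
\end{enumerate}
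\end{proposition}

\begin{proof}
The orbit $Rk$ is a fiber of~$\Phi$, hence a real algebraic set. It is nonsingular by homogeneity, so the differentials of its equations cut out its tangent space. Choose a finite-dimensional $R$-stable subspace generating its ideal in $\RR[K]$, and a basis of this subspace which is orthonormal in $L^2(K)$. The sum of the squares of the basis elements is $R$-invariant and serves as~$h$.

For $v\in\Ker d_k\Phi$, let $k(t)$ be the geodesic with initial velocity~$v$, and let $\Phi''(v)\in E$ be the second derivative of $\Phi(k(t))$ at $t=0$. For any $f\in\RR[E]$,
\begin{equation}\label{eq:Hess}
\frac{d^2}{dt^2}\Big|_{t=0}f\bigl(\Phi(k(t))\bigr)=d_{\Phi(k)}f\bigl(\Phi''(v)\bigr).
\end{equation}
Suppose that $\Phi(k)\in\Oo$. Then $dh$ vanishes at the interior minimum $\Phi(k)$, and \eqref{eq:Hess} gives $\Ker d_k\Phi=T_k(Rk)$. Thus $\Phi$ embeds a small slice at $k$ into~$E$. The image of the slice is a neighborhood of $\Phi(k)$ in~$\Omega$, hence in~$E$. So the slice has dimension~$d$, and $\Phi$ is a submersion at~$k$. Since $\Phi$ is injective on the slice, $R_k$ fixes it pointwise, which gives the assertion on stabilizers. The converse implication in \eqref{i:sub} is clear.

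As $\Oo\ne\varnothing$, the critical points of $\Phi$ form a proper algebraic subset of the connected manifold~$K$. This implies~\eqref{i:dense}.
\end{proof}

Consider the Zariski closure of $\partial\Omega$ in $E_\CC$. Let $F_1,\dots,F_r$ be irreducible equations of its components of codimension one. These components have Zariski dense sets of real points, so the $F_j$ may be taken real. Put
$$F=F_1\cdots F_r.$$
We say that an irreducible polynomial $P$ on $E_\CC$ is \emph{tangent} if $P$ divides $YP$ for every invariant field~$Y$.

\begin{proposition}\label{p:wall}
The polynomials $F_j$ are tangent. A tangent polynomial has no zeros in~$\Oo$. Moreover, $\partial\Omega=\Omega\cap\{F=0\}$.
\end{proposition}

\begin{proof}
A real invariant field $Y$ is complete on~$K$. Hence a trajectory of $Y$ in $E$ which meets $\Omega$ stays in $\Omega$ at all times, positive and negative. So the local flow of $Y$ preserves $\partial\Omega$, and $Y$ preserves the ideal of $\partial\Omega$. This ideal contains a product $F_jQ$ with $Q$ prime to~$F_j$. Then $F_j$ divides $Y(F_jQ)$, and hence~$YF_j$.

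The zero set of a tangent polynomial is preserved by the local flows of the real invariant fields. By Proposition~\ref{p:int}\eqref{i:sub}, the images of the gradients span $E$ at each point of~$\Oo$. A zero in $\Oo$ would thus give an open set of zeros, which is impossible.

Finally, suppose that $y\in\partial\Omega$ and $F(y)\ne0$. In a small ball around~$y$, the semialgebraic set $\partial\Omega$ has codimension at least two, so its complement in the ball is connected. But the ball meets both $\Oo$ and $E\setminus\Omega$, a contradiction.
\end{proof}

For $f\in\RR[E]$ the gradient $\nabla f$ is an invariant field, so $F$ divides $\langle\nabla F,\nabla f\rangle$. We obtain a polynomial vector field $\xi$ on~$E$:
$$\xi f=\langle\nabla F,\nabla f\rangle/F.$$
Over $\Oo$ it is the image of $\nabla\log|F|$ under~$\Phi$.

\begin{proposition}\label{p:flow}
The field $\xi$ generates a global flow $\theta_t$ on~$E$, which consists of polynomial maps of bounded degree. As $t\to+\infty$, these maps converge coefficientwise to a constant map with value $y_0\in\Oo$. Furthermore, $\theta_t(\Omega)\subseteq\Oo$ for all $t>0$.
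\end{proposition}

\begin{proof}
If $X_i$ is an orthonormal basis of left-invariant vector fields on~$K$, then
$$F\cdot\xi f=\sum_i(X_iF)(X_if).$$
By~\ref{ss:deg}, $\deg\xi f\le\deg f$. Thus $\RR[E]$ is a union of finite-dimensional $\xi$-stable subspaces. The automorphisms $e^{t\xi}$ of $\RR[E]$ define the required flow, with $f\circ\theta_t=e^{t\xi}f$.

On $\Oo$ we have
\begin{equation}\label{eq:mon}
\xi\log|F|=\bigl|\nabla\log|F|\bigr|^2\ge0.
\end{equation}
Since $F$ vanishes on $\partial\Omega$ and nowhere in~$\Oo$, the maps $\theta_t$ with $t\ge0$ preserve~$\Oo$. They also preserve its closure~$\Omega$. For $f\in\RR[E]$ and $y\in\Oo$, the Cauchy--Schwarz inequality and \eqref{eq:mon} give
$$\int_0^\infty\bigl|(\xi f)(\theta_ty)\bigr|^2\,dt\le\max_K|\nabla f|^2\cdot\log\frac{\max_\Omega|F|}{|F(y)|}<\infty.$$
The function $t\mapsto(\xi f)(\theta_ty)$ is a finite sum of terms $ct^ne^{\beta t}$. Being square integrable, it decays exponentially. Therefore $f(\theta_ty)$ has a limit as $t\to+\infty$. All the $e^{t\xi}f$ lie in one finite-dimensional space of polynomials, on which the values at finitely many points of $\Oo$ can be taken as coordinates. So $\theta_t$ converges coefficientwise to a polynomial map $\pi:E\to E$.

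We claim that $\pi$ is constant. Since $\theta_t\circ\pi=\pi$, the field $\xi$ vanishes on $\pi(E)$. By~\eqref{eq:mon}, $\pi(\Oo)\subseteq\Oo$. By \eqref{eq:mon} and Proposition~\ref{p:int}\eqref{i:sub}, $dF=0$ at every zero of $\xi$ in~$\Oo$. A polynomial has finitely many critical values, so $F\circ\pi$ takes finitely many values on~$\Oo$, all of them nonzero. Hence $F\circ\pi$ is a nonzero constant on~$E$. The connected set $\pi(E)$ thus avoids $\partial\Omega$ and meets~$\Oo$, so it lies in~$\Omega$. A bounded polynomial map is constant, as claimed.

Let $y\in\Omega$. The analytic function $t\mapsto F(\theta_ty)$ tends to $F(y_0)\ne0$, so its zeros are isolated. Thus $\theta_ty\in\Oo$ for all small $t>0$, and then for all $t>0$.
\end{proof}

\begin{proposition}\label{p:ball}
Let $N\subseteq K\times K$ be a closed subgroup acting linearly on $E$ so that $\Phi$ is $N$-equivariant. Then $\Omega$ is $N$-equivariantly homeomorphic to the closed unit ball of any $N$-invariant norm on~$E$.
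\end{proposition}

\begin{proof}
The group $N$ preserves $\Omega$, so it multiplies $F$ by constants. It acts on $K$ by isometries. Hence it commutes with the flow and fixes~$y_0$.

The linear maps $d_{y_0}\theta_t$ form a one-parameter group tending to zero. Choose an $N$-invariant Euclidean norm on $E$ and put
$$q(y)=\int_0^\infty\bigl|d_{y_0}\theta_t(y-y_0)\bigr|^2\,dt.$$
This is an $N$-invariant positive definite quadratic form in $y-y_0$, and
$$\xi q=-|y-y_0|^2+O(|y-y_0|^3).$$
For small $\varepsilon>0$, the ellipsoid $\Ball=\{q\le\varepsilon\}$ lies in $\Oo$, and $\xi$ points strictly inwards along~$\partial\Ball$.

The sets $\theta_t(\Omega)$ shrink uniformly to $y_0$. So every trajectory other than $\{y_0\}$ leaves $\Omega$ as $t\to-\infty$ and enters $\Ball$ as $t\to+\infty$. By Proposition~\ref{p:flow} and the choice of~$\Ball$, it crosses each of $\partial\Omega$ and $\partial\Ball$ exactly once. For $p\in\partial\Ball$, define $\tau(p)>0$ by $\theta_{-\tau(p)}(p)\in\partial\Omega$. The function $\tau$ is bounded and has a closed graph, so it is continuous. The maps
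$$(p,t)\mapsto\theta_t(p),\qquad(p,t)\mapsto\theta_{t-\tau(p)}(p)$$
induce continuous equivariant bijections from the compact cone
$$\bigl(\partial\Ball\times[0,\infty]\bigr)/\bigl(\partial\Ball\times\{\infty\}\bigr)$$
onto $\Ball$ and $\Omega$, respectively. Thus $\Omega\simeq\Ball$. A translation and a radial rescaling identify $\Ball$ with the given unit ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
The groups $L$ and $L'$ have the same commutator subgroup, with closure $L_0\subseteq K'$. The pairs $(l_1,l_2)\in L\times L$ with $l_1^{-1}l_2\in L_0$ form a normal subgroup. It acts trivially on~$C$, and its image in $K'\times K'$ is $R_{L'}$. Together with $L\times\{e\}$ it generates $L\times L$. Hence
$$L\bs K/L\simeq(\Omega\times C)/L,$$
where $\Omega\simeq K'/R_{L'}$ is the image of the map~\eqref{eq:Phi}. Apply Proposition~\ref{p:ball} to $N=L'\times\{e\}$ and the maximum norm on $\RR^a\times\CC^b$.
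\end{proof}

\subsection{}

Theorem~\ref{t:Cartan} also provides a closed set of representatives for the double cosets. This feature survives exactly in the following cases.

\begin{theorem}\label{t:dom}
Let $K$ be semisimple. A closed subset $\Delta\subseteq K$ meeting every double coset of $L$ exactly once exists if and only if the weight monoid $\Gamma$ is free. In that case $\Delta$ is homeomorphic to a closed ball.
\end{theorem}

\begin{proof}
By compactness, such subsets are the images of continuous sections of $K\to L\bs K/L$. The target is contractible by Theorem~\ref{t:top}, so a section lifts to any cover of~$K$. We may therefore assume that $K$ is simply connected.

Suppose that $\Gamma$ is free. Then $R=L\times L$ is coregular, and $L\bs K/L\simeq\Omega$ is a ball by Proposition~\ref{p:ball}. We use the notation of its proof. Take $\Ball$ so small that the submersion $\Phi$ has a smooth section $\sigma$ over~$\Ball$. Let $\tilde\theta_t$ be the local flow of $\nabla\log|F|$ on $\Phi^{-1}(\Oo)$. It covers $\theta_t$. As $\Phi$ is proper, its trajectories exist as long as their images remain in~$\Oo$. So $\sigma$ extends continuously to $\Oo$ by
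$$\sigma\bigl(\theta_{-t}(p)\bigr)=\tilde\theta_{-t}\bigl(\sigma(p)\bigr),\qquad p\in\partial\Ball,\quad0\le t<\tau(p).$$
By the \L{}ojasiewicz inequality, for small $\eta>0$ an arc of a trajectory of $\tilde\theta_t$ contained in $\{0<|F|\le2\eta\}$ has length at most
$$\ell(\eta)=\int_0^{2\eta}\frac{ds}{cs^\vartheta},\qquad\text{and}\qquad\lim_{\eta\to0}\ell(\eta)=0.$$

Consider the continuous maps $\sigma_t=\sigma\circ\theta_t:\Omega\to K$, $t>0$. Fix a small $\eta$ such that $|F|>2\eta$ on~$\Ball$. On $\Omega\cap\{|F|\ge\eta\}$, the maps $\sigma_t$ converge uniformly to $\sigma$ as $t\to0$. On the rest of $\Omega$ and for all sufficiently small $t,t'$, the points $\sigma_t(y)$ and $\sigma_{t'}(y)$ are joined by an arc as above. Their distance is then at most $\ell(\eta)$. Thus $\sigma_t$ converges uniformly on~$\Omega$. Since $\Phi\circ\sigma_t=\theta_t$, the limit is a section of~$\Phi$.

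Conversely, suppose that a section exists, and now let $\Phi$ be the map~\eqref{eq:Phi}. Put $\Pi=[-1,1]^a\times\DD^b$, and let $S$ be the image of $L$ in $\{\pm1\}^a\times\U_1^b$. By Proposition~\ref{p:ball}, we get a section of $\Pi\to\Pi/S$. We show by induction on $a+b$ that $S$ is then a product of some of the coordinate factors $\{\pm1\}$ and~$\U_1$.

If $S$ is nontrivial, let $I$ be minimal among the sets of coordinates moved by nontrivial elements of~$S$. Write $\Pi=\Pi_I\times\Pi'$ accordingly. Let $S_I\subseteq S$ be the stabilizer of $p=(1,\dots,1)\in\Pi'$. By minimality of~$I$, it acts freely on the sphere $\partial\Pi_I$. Restrict the section to $(\Pi_I\times Sp)/S=\Pi_I/S_I$, obtaining a map
$$(\sigma_1,\sigma_2):\Pi_I/S_I\to\Pi_I\times S/S_I.$$
The source is contractible, so $\sigma_2$ lifts to a map $\alpha$ with values in~$S$. Then $\alpha^{-1}\sigma_1$ is a section of $\Pi_I\to\Pi_I/S_I$, whence
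$$\partial\Pi_I\simeq S_I\times(\partial\Pi_I/S_I).$$
If $S_I$ is disconnected, the sphere $\partial\Pi_I$ has dimension~$0$. Otherwise $S_I$ is a nontrivial torus, and the sphere has dimension~$1$. In both cases $I$ consists of one coordinate and $S_I$ is the whole corresponding factor. So $S=S_I\times S'$, and restriction to $\{0\}\times\Pi'$ gives a section for~$S'$. This completes the induction.

The monoid $\Gamma\subseteq\Gh$ consists of the exponents of the $S$-invariant monomials in the~$\varphi_i$. Each real coordinate now contributes the free generator $\varphi_i$ or $\varphi_i^2$. Each complex coordinate contributes either $\varphi_i$ and $\bar\varphi_i$, or $\varphi_i\bar\varphi_i$. Hence $\Gamma$ is free.
\end{proof}

\subsection{}

We turn to integration. Let $K$ be simply connected, and let $R=R_L$, or $R=L\times L$ with $\Gamma$ free. A function on $K$ which is bi-invariant under $L$ is a function of~$\Phi$. For a general pair, the factor $C$ only adds its own Haar measure.

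By Proposition~\ref{p:flow}, $\Oo$ is connected, so we may normalize the $F_j$ to be positive on it. The \emph{wall} $\Omega\cap\{F_j=0\}$ has dimension $d-1$. Call a point $y$ of a wall \emph{general} if $d_yF\ne0$ and $d\Phi$ has rank $d-1$ over~$y$. The remaining points of the wall form a semialgebraic set of dimension at most $d-2$. For a general point $y$ of the $j$-th wall, put
$$m_j=(\dim K-d)-\dim\Phi^{-1}(y).$$
This is the drop in the dimension of the orbits at the wall. The proof below shows that it does not depend on~$y$.

\begin{theorem}\label{t:int}
There is a constant $c>0$ such that, for every continuous function $f$ on~$\Omega$,
$$\int_Kf\bigl(\Phi(k)\bigr)\,dk=c\int_\Omega f(y)\prod_{j=1}^rF_j(y)^{(m_j-1)/2}\,dy.$$
\end{theorem}

Proposition~\ref{p:free} and the Schur orthogonality relations then yield

\begin{corollary}
The $R$-invariant spherical functions form a basis of orthogonal polynomials for the weight $\prod_jF_j^{(m_j-1)/2}$ on the topological ball~$\Omega$.
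\end{corollary}

The point of the proof is to exclude factors of the density which are invisible on $\partial\Omega$.

\begin{proposition}\label{p:tangent}
Every tangent polynomial is proportional to one of the~$F_j$.
\end{proposition}

\begin{proof}
Let $P$ be tangent, and let $y\in E_\CC$ be a zero of~$P$. It suffices to show that $y$ lies in the Zariski closure of $\partial\Omega$.

The map $\Phi:G\to E_\CC$ is the categorical quotient by the complexification $R_\CC$. Choose $g\in\Phi^{-1}(y)$ with a closed $R_\CC$-orbit. Its stabilizer is reductive. Moving $g$ along the orbit, we may assume that a maximal compact subgroup $J$ of the stabilizer lies in~$R$. Let $Z$ be the component of the smooth variety $G^J$ which contains~$g$.

A vector in $T_gZ=(T_gG)^J$ is fixed by the whole stabilizer, so it extends to an invariant section of $TG$ along the orbit. As the orbit is closed and $G$ is affine, this section extends to a regular vector field on~$G$. Averaging over $R$ makes it an invariant field. Thus the invariant fields, which are tangent to~$Z$, span $T_gZ$. All iterated derivatives of $P$ along them are multiples of $P$ and vanish at~$g$. Hence $P$ vanishes on~$Z$.

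Write $g=k\exp(i\eta)$ with $k\in K$ and $\eta\in\mathfrak{k}$. This decomposition is unique and $(K\times K)$-equivariant, so $J$ fixes the whole path $k\exp(it\eta)$. Therefore $k\in Z$. Near~$k$, the set $Z\cap K$ is a manifold whose tangent space $(T_kK)^J$ is a real form of $T_kZ$. So $Z\cap K$ is Zariski dense in~$Z$. By Proposition~\ref{p:wall}, $\Phi(Z\cap K)\subseteq\partial\Omega$. As $y\in\Phi(Z)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:int}]
By Proposition~\ref{p:int} and the coarea formula, the image of the Haar measure is concentrated on $\Oo$ and has a smooth positive density~$\rho$ there. Up to a constant factor,
$$\rho\bigl(\Phi(k)\bigr)=\vol(Rk)\big/\sqrt{D(k)},$$
where $D\in\RR[E]$ is the Gram determinant of the gradients of linear coordinates on~$E$.

All stabilizers over the connected set $\Oo$ are conjugate, by Proposition~\ref{p:int}\eqref{i:sub}. Let $\alpha_k:\mathfrak{r}\to T_kK$ be the infinitesimal action, where $\mathfrak{r}$ carries an invariant inner product. Then $\vol(Rk)^2$ is a fixed multiple of the product of the nonzero eigenvalues of $\alpha_k^*\alpha_k$. Up to sign, this product is a coefficient of the characteristic polynomial, so it belongs to $\RR[K]^R$. Hence $\rho^2$ is a rational function. Factor it as a constant times $\prod_PP^{e_P}$, with $P$ irreducible over $\CC$ and $e_P\ne0$.

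For a real invariant field $Y$, integration by parts against functions supported in $\Oo$ gives
$$\tfrac12\sum_Pe_P\,\frac{YP}{P}=Y\log\rho=\dv_KY-\dv_EY.$$
The right-hand side is a polynomial on~$E$, since $\dv_KY\in\RR[K]^R$. So every $P$ is tangent. By Proposition~\ref{p:tangent}, $\rho=c\prod_jF_j^{s_j}$ for some real numbers~$s_j$.

It remains to find $s_j$. Let $y$ be a general point of the $j$-th wall, and let $k\in\Phi^{-1}(y)$. Choose local coordinates $(y',F_j)$ centered at~$y$. Near~$y$, the connected set $\{F_j>0\}$ meets $\Oo$ and avoids $\partial\Omega$. Thus $\Omega$ is given there by $F_j\ge0$. The function $F_j\circ\Phi$ has a minimum at~$k$, so the image of $d_k\Phi$ is $\Ker d_yF_j$. Consequently $y'\circ\Phi$ is a submersion near the orbit $Rk$. Its zero level $M$ is a manifold with $T_kM=\Ker d_k\Phi$. The zero set of $F_j$ on $M$ is $Rk$, of codimension $m_j+1$.

Take $h$ as in Proposition~\ref{p:int}\eqref{i:h}. It attains its minimum on $\Omega$ at~$y$, so $d_yh$ is a multiple of $d_yF_j$. By~\eqref{eq:Hess}, the Hessian of $h$ on $T_kM$ is the same multiple of the Hessian of~$F_j$. Hence the latter has kernel $T_k(Rk)$, i.e., $F_j|_M$ has a transversally nondegenerate minimum along~$Rk$.

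Disintegrating the Haar measure along the submersion $y'\circ\Phi$ gives a smooth positive measure on~$M$. For this measure, the volume of $\{F_j\le\varepsilon\}$ is of order $\varepsilon^{(m_j+1)/2}$ as $\varepsilon\to0$. The same volume equals the integral of the density, written in the coordinates $(y',F_j)$, over the segment $y'=0$, $0<F_j\le\varepsilon$. Therefore $s_j+1=(m_j+1)/2$.
\end{proof}

\begin{remark}
The Gram matrix of the gradients of the coordinates annihilates $dF_j$ modulo~$F_j$. So every $F_j$ is a factor of~$D$, which makes the walls computable from the fundamental spherical functions. We do not have a formula for them in terms of the spherical roots.
\end{remark}

\section{Examples}
\label{s:ex}

\begin{example}\label{e:spheres}
For the pair $(\SO_n,\SO_{n-1})$, $n\ge4$, the corner matrix entry $x$ identifies the double coset space with $[-1,1]$. The two walls have $m_j=n-2$, and the weight is $(1-x^2)^{(n-3)/2}$. For $(\SU_n,\SU_{n-1})$, $n\ge3$, the corner entry $z$ identifies it with~$\DD$. There is one wall, with $m_1=2n-3$, and the weight $(1-|z|^2)^{n-2}$ is that of the disc polynomials.

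Now let $C$ be a torus and $S\subseteq\{\pm1\}^a\times\U_1^b\times C$ any closed subgroup. Put $K=\SO_4^a\times\SU_3^b\times C$. Let $L\subseteq\mathrm{O}_3^a\times\U_2^b\times C$ be the preimage of $S$ under the homomorphism given by the corner entries and the identity of~$C$. It contains $\SO_3^a\times\SU_2^b$, so $(K,L)$ is a Gelfand pair, and
$$L\bs K/L\simeq\bigl([-1,1]^a\times\DD^b\times C\bigr)/S.$$
By Theorem~\ref{t:top}, these quotients are exactly the double coset spaces of Gelfand pairs with $K$ compact and connected, up to homeomorphism.
\end{example}

\begin{example}\label{e:grp}
Let $L$ be connected and simply connected, embedded diagonally in $K=L\times L$. The double cosets correspond to the conjugacy classes of~$L$, and the $\varphi_i$ are the normalized fundamental characters. Here $\Omega$ is the image of the alcove and $F$ is proportional to the squared modulus of the Weyl denominator. All $m_j$ equal~$2$, and Theorem~\ref{t:int} is the Weyl integration formula written in these coordinates.
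\end{example}

\begin{example}\label{e:triple}
Let $L=\SU_2$ be embedded diagonally in $K=\SU_2^3$. A point of $K$ is a triple of unit quaternions, on which $L\times L$ acts through $\SO_4$. The fundamental spherical functions are the three inner products $x,y,z$. Thus $\Omega$ is the convex body of Gram matrices of three unit vectors, and
$$F=1+2xyz-x^2-y^2-z^2.$$
The general double cosets have dimension~$6$, and those of triples spanning a plane have dimension~$5$. So $m_1=1$, and the image of the Haar measure is uniform. The boundary sphere consists of four points, where the triple spans a line, and one connected two-dimensional stratum. Unlike in the symmetric case, the strata are not the faces of a polytope.
\end{example}

\begin{example}\label{e:model}
Let $K=\SU_{2n+1}$ act on $\CC^{2n}\oplus\CC v$. Let $\Sp_n\subset K$ be the compact symplectic group fixing $v$ and a bivector $\omega\in\bigwedge^2\CC^{2n}$. This is a Gelfand pair~\cite{Kra}. Each fundamental module contains an invariant vector, namely
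$$\omega^j\in{\textstyle\bigwedge^{2j}}\CC^{2n+1},\qquad v\wedge\omega^{n-j}\in{\textstyle\bigwedge^{2n+1-2j}}\CC^{2n+1}\qquad(1\le j\le n).$$
So $\Gamma$ is the monoid of all dominant weights. The two modules displayed are dual to each other, whence $a=0$ and $b=n$. The double coset space is a ball of dimension~$2n$, and it has a closed set of representatives.

Enlarge the subgroup to $L=\Sp_n\cdot\U_1$, where $t\in\U_1$ acts as $t$ on $\CC^{2n}$ and as $t^{-2n}$ on~$v$. The same vectors give the generators of~$\Gh$, and $t$ multiplies $\omega^j$ by~$t^{2j}$. By Theorem~\ref{t:top}, $L\bs K/L$ is the cone over the complex weighted projective space $\PP(1,2,\dots,n)$. Its rational local homology at the vertex has total dimension $n-1$. For $n\ge3$ it is therefore not a manifold with boundary, although $K$ is simple and $K/L$ is simply connected.
\end{example}

\begin{thebibliography}{99}

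\bibitem{AV}
D.\,N.~Akhiezer, E.\,B.~Vinberg, \emph{Weakly symmetric spaces and spherical varieties}, Transform. Groups \textbf{4} (1999), 3--24.

\bibitem{Avd}
R.\,S.~Avdeev, \emph{Extended weight semigroups of affine spherical homogeneous spaces of non-simple semisimple algebraic groups}, Izv. Math. \textbf{74} (2010), 1103--1126.

\bibitem{BOZ}
D.~Bakry, S.~Orevkov, M.~Zani, \emph{Orthogonal polynomials and diffusion operators}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{30} (2021), 985--1073; arXiv:1309.5632.

\bibitem{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Bre}
G.\,E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, New York, 1972.

\bibitem{GKL}
P.~Galashin, S.\,N.~Karp, T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Adv. Math. \textbf{397} (2022), 108123.

\bibitem{Hel}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

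\bibitem{Koo}
T.\,H.~Koornwinder, \emph{Two-variable analogues of the classical orthogonal polynomials}, Theory and application of special functions, Academic Press, New York, 1975, 435--495.

\bibitem{Kra}
M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.

\bibitem{Loj}
S.~\L{}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES, Bures-sur-Yvette, 1965.

\bibitem{PV}
V.\,L.~Popov, E.\,B.~Vinberg, \emph{Invariant theory}, Algebraic geometry IV, Encyclopaedia Math. Sci., vol.~55, Springer, Berlin, 1994.

\bibitem{PS}
C.~Procesi, G.~Schwarz, \emph{Inequalities defining orbit spaces}, Invent. Math. \textbf{81} (1985), 539--554.

\bibitem{vP}
M.~van Pruijssen, \emph{Multiplicity free induced representations and orthogonal polynomials}, Int. Math. Res. Not. (2018), no.~7, 2208--2239; section numbers refer to arXiv:1405.0796.

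\bibitem{Sch}
G.\,W.~Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IHES \textbf{51} (1980), 37--135.

\bibitem{VK}
E.\,B.~Vinberg, B.\,N.~Kimelfeld, \emph{Homogeneous domains on flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal. Appl. \textbf{12} (1978), 168--174.

\bibitem{Vre}
L.~Vretare, \emph{Elementary spherical functions on symmetric spaces}, Math. Scand. \textbf{39} (1976), 343--358.

\end{thebibliography}

\end{document}
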